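\documentclass[letterpaper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\norm[1]{\Vert #1\Vert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Ind{\mathbf{1}}
\newcommand\J{\mathcal{J}}
\newcommand\cS{\mathcal{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\dd{\mathfrak{d}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Sharp Besov Range in the Control of Free Boundary Problems]{The Sharp Besov Range for Fr\'echet Differentiability in the Optimal Control of Parabolic Free Boundary Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variational formulation of the one-phase inverse Stefan problem in which the source density $f$, the heat flux $g$ and the free boundary $s$ are all controls. Abdulla and Goldfarb proved that the cost functional is Fr\'echet differentiable for $f\in B_2^{1,1/4+\alpha}$, $g\in B_2^{1/2+\alpha}$ and $s\in W_2^2$. We prove that it is continuously differentiable when $f$ is square integrable in time and continuous in space, $g\in B_2^{-1/4}$, and $s$ has three quarters of a derivative in $L_4$. The free boundary may thus be nowhere differentiable. The coefficients of the equation are only measurable in time, and no compatibility conditions are imposed. In the Besov scale the result is exact: continuous differentiability holds on $L_2(B_2^\lambda)\times B_2^\nu\times B_p^\sigma$ for all admissible data if and only if $\lambda>1/2$, $\nu\ge-1/4$, $\sigma\ge 1/2+1/p$ and $\sigma>3/4$. We give a formula for the differential in the whole range, and show that it reduces to the known one for regular states.
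\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

\subsection{Inverse Stefan Problem}
Let $\Omega=\{(x,t):0<x<s(t),\ 0<t\le T\}$. The one-phase Stefan problem for a temperature $u$ and a free boundary $s$ reads
\begin{gather}
(au_x)_x+bu_x+cu-u_t=f\quad\text{in }\Omega,\label{pde}\\
u(x,0)=\phi(x),\quad 0\le x\le s(0)=s_0,\label{init}\\
a(0,t)u_x(0,t)=g(t),\quad 0\le t\le T,\label{left}\\
a(s(t),t)u_x(s(t),t)+\gamma(s(t),t)s'(t)=\chi(s(t),t),\quad 0\le t\le T,\label{stefan}\\
u(s(t),t)=\mu(t),\quad 0\le t\le T.\label{phase}
\end{gather}
In the inverse problem $f$ and $g$ are unknown too, and they are to be recovered from the final observations
\begin{equation}\label{final}
u(x,T)=w(x),\qquad s(T)=s_*.
\end{equation}

Variational methods for inverse Stefan problems have a long history, which is surveyed in~\cite{goldman}. The formulation used here is due to Abdulla~\cite{A1,A2}. The curve $s$ is made a control, the state solves the Neumann problem \eqref{pde}--\eqref{stefan}, and the remaining conditions go into the cost functional. Abdulla and Goldfarb~\cite[Theorem 2]{AG} proved that this functional is Fr\'echet differentiable for
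\begin{equation}\label{old}
(f,g,s)\in B_{2,x,t}^{1,1/4+\alpha}\times B_2^{1/2+\alpha}\times W_2^2,\qquad\alpha>0.
\end{equation}
They assumed that $a,a_x,b,c$ are H\"older continuous in both variables, that $\phi\in B_2^{3/2+2\alpha}$, and that compatibility conditions hold at $t=0$. Their theorem was extended to controls in the coefficients in~\cite{ACG} and to a penalized state constraint in~\cite{ACEG}. It is the basis of the computations in~\cite{ABH}. The versions in~\cite{ACEG,ABH} allow $w\in W_2^1$, but they keep the spaces~\eqref{old}. We know of no differentiability theorem for this problem with $s$ less regular than $W_2^2$.

Two neighboring subjects are relevant. Shape calculus for moving domains is developed in~\cite{MZ,BHT}; the second work, for instance, uses $C^2$ deformations. Solvability of the heat equation, on the other hand, is known for much rougher boundaries. Burdzy, Chen and Sylvester~\cite{BCS1} treated insulated boundaries with square integrable speed, and in~\cite{BCS2} they described the singularities that rougher boundaries create. Hofmann and Lewis~\cite{HL} solved the Neumann problem with $L_2$ data for boundaries having half a time derivative in BMO, under a smallness condition. These solvability results do not concern differentiation with respect to the boundary. Moreover, the Neumann datum in~\eqref{stefan} contains $s'$, so it is only a distribution when $s$ is rough.

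In this paper we find the exact range of Besov spaces in which the cost functional is continuously differentiable. In the Hilbert scale the answer for the free boundary is $W_2^1$, a full derivative below~\eqref{old}. In the H\"older scale it is $C^\sigma$ with $\sigma>3/4$. The proof in~\cite{AG} needs the trace of $u_{xx}$ on the free boundary, and this trace is not available in our range. We work instead with solutions of finite energy. Straightening the boundary produces a transport term whose velocity is a distribution in time. The main step is to show that this term is bounded on a suitable energy space by the $H_4^{3/4}$ norm of the curve.

Several tools are borrowed. Differentiation on a fixed reference domain and the volume form of the differential are standard in shape optimization~\cite{MZ,LS}. Our energy space, and the extension of Lions' embedding in Lemma~\ref{lem:trace}, are modeled on those of Auscher and Egert~\cite{AE}; see also~\cite{AB}. The frequency decomposition in Lemma~\ref{lem:transport} is Bony's~\cite{bony}. The first counterexample was suggested by the boundary singularities of~\cite{BCS2}.

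The rest of this section fixes notation and states the results. Section~\ref{sec:heur} explains the exponents informally. Section~\ref{sec:prelim} contains the estimates, and Section~\ref{sec:proofs} the proofs of the theorems. Section~\ref{sec:num} records the gradient needed for a descent method in $W_2^1$, and Section~\ref{sec:concl} concludes.

\subsection{Notation}\label{sec:notation}
Fix $\ell>s_0>0$, and put $D=[0,\ell]\times[0,T]$ and $Q=(0,1)\times(0,T)$.
\begin{itemize}
\item $W_p^m$, $B_p^\sigma=B_{p,p}^\sigma$ and $H_p^\sigma$ are the Sobolev, Besov and Bessel potential spaces, defined on intervals by restriction. For $\sigma>0$, $B_2^{-\sigma}$ is the dual of $B_2^\sigma$. All dualities are written $\ip{\cdot}{\cdot}$. We set
\[
\cS=H_4^{3/4}(0,T).
\]
\item If $E$ is a space of functions on $[0,\ell]$, then $L_q(E)$ consists of the measurable functions $d$ on $D$ with $\norm{d(\cdot,t)}_E\in L_q(0,T)$. The parabolic H\"older space is $C_{x,t}^{\kappa,\kappa/2}(D)$.
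\item $\norm{\cdot}_\theta$ is the norm of $B_2^\theta(0,1)$, so that $\norm{\cdot}_0$ is the $L_2$ norm. For a function $z(y,t)$, $\norm{z}_{q,\theta}$ is the $L_q$ norm of $t\mapsto\norm{z(t)}_\theta$.
\item The energy spaces are
\[
Y=L_2\big(0,T;W_2^1(0,1)\big)\cap B_2^{3/8}\big(0,T;B_2^{1/4}(0,1)\big),\qquad
W=\{z\in Y:z_t\in Y'\}.
\]
\item Given a curve $s$, we write $\tilde d(y,t)=d(ys(t),t)$ and $d^\circ(t)=d(s(t),t)$.
\end{itemize}

\subsection{Optimal Control Problem}
Let $\beta_0,\beta_1,\beta_2\ge0$. The cost functional is
\begin{equation}\label{cost}
\J(v)=\beta_0\int_0^{s(T)}|u(x,T)-w(x)|^2\,dx+\beta_1\int_0^T|u^\circ-\mu|^2\,dt+\beta_2|s(T)-s_*|^2 .
\end{equation}
We consider it on the set
\[
V=\big\{v=(f,g,s)\in L_2(C)\times B_2^{-1/4}(0,T)\times X:\ s(0)=s_0,\ 0<s<\ell\text{ on }[0,T]\big\},
\]
where the space $X\subset\cS$ is specified below. The set $V$ is open in a closed affine subspace, and variations satisfy $\delta s(0)=0$.

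We define the state through $z=\tilde u$. Let $k=\chi^\circ-\gamma^\circ s'$ be the flux prescribed by~\eqref{stefan}. For $z,\eta\in Y$ put
\begin{gather*}
\ip{\cA z}{\eta}=\int_Q\big(s^{-2}\tilde az_y\eta_y-s^{-1}\tilde bz_y\eta-\tilde cz\eta\big)\,dy\,dt,\\
\cB(z,\eta)(t)=\int_0^1yz_y\eta\,dy,\qquad \ip{\cD(r)z}{\eta}=\ip{r'}{\cB(z,\eta)},\\
L(v)=\partial_t+\cA-\cD(\log s),\\
\ip{F(v)}{\eta}=-\int_Q\tilde f\eta\,dy\,dt-\ip{g}{\eta(0,\cdot)/s}+\ip{k}{\eta(1,\cdot)/s}.
\end{gather*}
Section~\ref{sec:prelim} shows that all these pairings make sense and that $W\subset C([0,T];L_2(0,1))$.

\begin{defn}\label{def:state}
The state of $v\in V$ is the function $u$ for which $z=\tilde u\in W$ satisfies $L(v)z=F(v)$ and $z(y,0)=\phi(s_0y)$.
\end{defn}

For Lipschitz $s$ this is the usual weak form of \eqref{pde}--\eqref{stefan} in the variable $y=x/s(t)$. In particular, the $W_2^{2,1}$ solutions of~\cite{AG} are states. For a general $s$, Lemma~\ref{lem:cont} shows that the state is the limit of the states of any smooth approximations of $s$ in $X$.

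\subsection{Statement of Main Results}
Fix $\kappa\in(1/2,1)$ and assume that
\begin{gather}
a\ge a_0>0,\quad a,a_x\in L_\infty(D),\quad b\in L_\infty(C^\kappa),\quad c\in L_\infty(C),\label{coef}\\
\phi\in L_2(0,s_0),\quad w\in W_2^1(0,\ell),\quad\mu\in L_2(0,T),\quad\chi\in L_{4/3}(C^1).\label{data}
\end{gather}
For $X$ and the latent heat $\gamma$ we assume one of the following:
\begin{gather}
X=\cS,\qquad\gamma,\gamma_x\in C_{x,t}^{\kappa,\kappa/2}(D);\label{G1}\\
X=W_p^1(0,T),\qquad\gamma\in L_q(C^1),\qquad 2\le p<\infty,\quad \tfrac1p+\tfrac1q=\tfrac34.\label{G2}
\end{gather}
Alternative~\eqref{G1} admits the roughest curves. Alternative~\eqref{G2} requires no continuity of $\gamma$ in time.

\begin{defn}\label{def:adj}
The adjoint state is the function $\psi$ for which $\Psi=s\tilde\psi\in Y$ satisfies
\begin{equation}\label{adj}
\ip{L(v)\zeta}{\Psi}=2\beta_0s(T)\int_0^1\big(z(y,T)-w(ys(T))\big)\zeta(y,T)\,dy+2\beta_1\int_0^T(u^\circ-\mu)\zeta(1,t)\,dt
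\end{equation}
for all $\zeta\in W$ with $\zeta(\cdot,0)=0$.
\end{defn}

For Lipschitz $s$, integration by parts shows that~\eqref{adj} is the weak form of the adjoint problem of~\cite{AG}:
\begin{gather*}
(a\psi_x)_x-(b\psi)_x+c\psi+\psi_t=0,\qquad\psi(\cdot,T)=2\beta_0(u(\cdot,T)-w),\\
[a\psi_x-b\psi]_{x=0}=0,\qquad[a\psi_x-(b+s')\psi]_{x=s(t)}=2\beta_1(u^\circ-\mu).
\end{gather*}

\begin{thm}[Continuous Fr\'echet Differentiability]\label{thm:main}
Assume \eqref{coef}, \eqref{data}, and either \eqref{G1} or \eqref{G2}. Every $v\in V$ has a unique state and a unique adjoint state. The maps $v\mapsto\tilde u\in W$ and $v\mapsto\J(v)$ are continuously Fr\'echet differentiable on $V$. With
\[
\rho=\delta s/s,\qquad\delta k=(\chi_x^\circ-\gamma_x^\circ s')\,\delta s-\gamma^\circ\delta s',
\]
the differential is
\begin{equation}\label{grad}
\begin{split}
d\J(v)\delta v={}&-\int_\Omega\psi\,\delta f\,dx\,dt-\ip{\delta g}{\psi(0,\cdot)}+\ip{\delta k}{\psi^\circ}+\ip{g}{\rho\psi(0,\cdot)}-\ip{k}{\rho\psi^\circ}\\
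&+\ip{\rho'}{P}+\int_0^T\rho\,\Theta\,dt+\Theta_T\,\delta s(T),
\end{split}
\end{equation}
where
\begin{align*}
P(t)&=\int_0^{s(t)}xu_x\psi\,dx,\\
\Theta(t)&=\int_0^{s(t)}\Big[(2a-xa_x)u_x\psi_x-bu_x\psi+(b^\circ-b)(xu_x\psi)_x\\
&\hspace{5em}+(c^\circ-c)(xu\psi)_x-(f^\circ-f)(x\psi)_x\Big]dx,\\
\Theta_T&=\frac{\beta_0}{s(T)}\int_0^{s(T)}\big[(u-w)(u-w-2xw')\big]_{t=T}\,dx+2\beta_2(s(T)-s_*).
\end{align*}
Here $P\in H_{4/3}^{1/4}(0,T)$ and $\sqrt t\,\Theta\in L_1(0,T)$.

Both maps are continuously differentiable jointly in $(a,b,c,v)$, for the norms in~\eqref{coef}. Varying the coefficients adds $\int_\Omega(-\delta a\,u_x\psi_x+\delta b\,u_x\psi+\delta c\,u\psi)\,dx\,dt$ to~\eqref{grad}.
\end{thm}

For $\lambda\ge0$, $\nu\in\R$, $1\le p\le\infty$ and $\sigma>1/p$, let
\[
H=L_2(B_2^\lambda)\times B_2^\nu(0,T)\times B_p^\sigma(0,T).
\]

\begin{thm}[Sharp Besov Range]\label{thm:sharp}
Assume \eqref{coef}--\eqref{G1}. If
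\begin{equation}\label{range}
\lambda>\frac12,\qquad\nu\ge-\frac14,\qquad\sigma\ge\frac12+\frac1p,\qquad\sigma>\frac34,
\end{equation}
then $\J$ is continuously Fr\'echet differentiable on $\{v\in H:s(0)=s_0,\ 0<s<\ell\}$.

Each inequality in~\eqref{range} is necessary. Let $\beta_0>0$, let
\begin{equation}\label{model}
a=1,\quad b=c=\chi=\phi=\mu=0,\quad\gamma=w=-1,\quad s_0=s_*=1,\quad\ell=2,
\end{equation}
and let $v_0=(0,0,1)$. On the set of $C^\infty$ controls with $g(0)=s'(0)=0$, equipped with the norm of $H$, the following hold.
\begin{itemize}
\item[(a)] If $\sigma<1/2+1/p$, then $\J$ is unbounded in every neighborhood of $v_0$.
\item[(b)] If $\sigma\le3/4$ and $p>2$, then $\J$ is discontinuous at $v_0$.
\item[(c)] If $\nu<-1/4$, then $\J$ is unbounded in every neighborhood of $v_0$.
\item[(d)] If $\lambda\le1/2$, then the derivative of $\J$ in some fixed smooth direction is discontinuous at $v_0$.
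\end{itemize}
\end{thm}

The case $\sigma\le3/4$, $p\le2$ falls under (a), so the list is exhaustive. The sign of $\gamma$ in~\eqref{model} is only a convenience: reversing the signs of $\gamma,w,f,g$ reverses the sign of $u$ and preserves $\J$. Sharpness refers to the control spaces. We do not claim that the hypotheses on the fixed data are optimal.

\begin{cor}[Boundary Form of the Differential]\label{cor:boundary}
In Theorem~\ref{thm:main}, suppose also that $s$ and $\delta s$ are Lipschitz, that $z=\tilde u\in W_2^{2,1}(Q)$, and that $(\tilde az_y)_y\in L_2(0,T;C[0,1])$. Then
\begin{equation}\label{gradold}
\begin{split}
d\J(v)\delta v={}&-\int_\Omega\psi\,\delta f\,dx\,dt-\ip{\delta g}{\psi(0,\cdot)}-\int_0^T\gamma^\circ\psi^\circ\delta s'\,dt\\
&+\int_0^T\Big[2\beta_1(u-\mu)u_x+\psi\big(\chi_x-\gamma_xs'-(au_x)_x\big)\Big]_{x=s(t)}\delta s\,dt\\
&+\Big(\beta_0|u(s(T),T)-w(s(T))|^2+2\beta_2(s(T)-s_*)\Big)\delta s(T).
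\end{split}
\end{equation}
\end{cor}

These results contain \cite[Theorem 2]{AG}. The hypotheses there imply \eqref{coef}, \eqref{data} and \eqref{G2} with $p=4$, $q=2$, and the space~\eqref{old} embeds in $L_2(C)\times B_2^{-1/4}\times W_4^1$. Curves that touch $x=\ell$ are covered by first extending the data and $f$ to a longer interval. Finally, \cite[Lemma 4]{AG} gives $z\in B_{2,x,t}^{5/2+2\alpha,5/4+\alpha}(Q)$ for small $\alpha>0$. Hence Corollary~\ref{cor:boundary} applies, and~\eqref{gradold} is the formula of~\cite{AG}.

\begin{cor}[Existence and Optimality Condition]\label{cor:opt}
Assume \eqref{coef}--\eqref{G1} and \eqref{range}, with $1<p<\infty$ and $\sigma>1/2+1/p$. Let $R,\delta>0$ be such that
\[
V_R=\{v\in H:\norm{v}_H\le R,\ s(0)=s_0,\ \delta\le s\le\ell-\delta\}
\]
is nonempty. Then $\J$ attains its minimum on $V_R$, and every minimizer $\bar v$ satisfies $d\J(\bar v)(v-\bar v)\ge0$ for all $v\in V_R$.
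\end{cor}

\section{Heuristic Derivation of the Differential and the Exponents}\label{sec:heur}
This section is informal and is not used in the proofs.

Add $\ip{F(v)-L(v)z}{\Psi}$ to the cost and treat $z$, $v$, $\Psi$ as independent variables. Stationarity in $z$ is~\eqref{adj}, and the variation in $v$ is~\eqref{grad}. The most singular term is the pairing of $(\log s)'$ with $\cB(z,\Psi)$. Up to a lower order term, the symmetric part of $\cB$ is half the product of the traces at $y=1$. Traces of finite energy solutions lie in $B_2^{1/4}$, and the product of two such functions lies in $H_{4/3}^{1/4}$. This suggests $s'\in H_4^{-1/4}$, that is, $s\in\cS$.

The two conditions on $\sigma$ have different origins. The condition $\sigma\ge1/2+1/p$ comes from parabolic scaling. It excludes fronts like $1+t^\theta$ with $\theta<1/2$, which outrun diffusion. The condition $\sigma>3/4$ comes from a resonance. For the data~\eqref{model} with $f=g=0$, heat enters the domain at the rate $s'(1+u^\circ)$. An oscillation $s=1+\eps\sin Nt$ produces a boundary temperature of amplitude about $\eps N^{1/2}$, which lags behind $s'$ by the phase $\pi/4$. The product $s'u^\circ$ then has a positive mean of order $(\eps N^{3/4})^2$.

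\section{Preliminary Results}\label{sec:prelim}

\subsection{Traces and Embeddings}
We use the following standard facts~\cite{LM,RS,triebel}, together with the Littlewood--Paley descriptions of $B_p^\sigma$ and $H_p^\sigma$ on the line and on the circle.
\begin{itemize}
\item[(F1)] $\cS$ is a Banach algebra embedded in $C^{1/2}[0,T]$, and smooth functions are dense in it. The maps $s\mapsto\log s$ and $s\mapsto1/s$ are smooth from the set of its strictly positive elements to $\cS$. Differentiation maps $\cS$ boundedly into the dual of $H_{4/3}^{1/4}(0,T)$, and hence into $B_2^{-1/4}(0,T)$.
\item[(F2)] $B_p^\sigma(0,T)\subset\cS$ if $\sigma>3/4$ and $\sigma\ge1/2+1/p$. The embedding is compact if the second inequality is strict. In particular $W_2^1\subset\cS$. Also $B_2^{1/4}\subset L_4$, and $B_2^\lambda\subset C$ for $\lambda>1/2$, while point evaluation is unbounded in the norm of $B_2^{1/2}$.
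\item[(F3)] Let $0\le\theta<1/2$. Multiplication by the indicator of an interval is bounded on $B_2^\theta(\R)$, uniformly in the interval. On a bounded interval, test functions are dense in $B_2^\theta$, and elements of $C^{\theta'}$ with $\theta'>\theta$ are multipliers of $B_2^{\pm\theta}$. Differentiation maps $B_2^{3/4}(0,1)$ boundedly into $B_2^{-1/4}(0,1)$.
\end{itemize}

Let $e_m$, $m\ge1$, be the normalized functions $\cos(\pi(m-1)y)$. For $0\le\theta\le1$, the quantity $\norm{\sum\xi_me_m}_\theta^2$ is equivalent to $\sum m^{2\theta}\xi_m^2$. Write $z=\sum z_m(t)e_m(y)$, extend $z$ by zero to $t\in\R$, and let a hat denote the Fourier transform in $t$. By (F3) we may take
\begin{equation}\label{Ynorm}
\norm{z}_Y^2=\sum_m\int_\R\omega_m(\tau)|\hat z_m(\tau)|^2\,d\tau,\qquad\omega_m(\tau)=m^2+m^{1/2}|\tau|^{3/4}.
\end{equation}
We use the same norm for functions that are not supported in $[0,T]$. By (F3), the truncations
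\[
z\mapsto z^\theta=\Ind_{(0,\theta)}(t)\,z,\qquad 0<\theta\le T,
\]
are uniformly bounded in this norm, and by duality they are uniformly bounded on $Y'$. Finite sums $\sum z_me_m$ with $z_m\in C_c^\infty(0,T)$ are dense in $Y$. Thus the condition $z_t\in Y'$ has its usual distributional meaning.

\begin{lem}\label{lem:trace}
For $z\in Y$ and $0\le y\le1$ we have $\norm{z(y,\cdot)}_{B_2^{1/4}(\R)}\le C\norm{z}_Y$. The space $W$ embeds in $C([0,T];L_2(0,1))$. For $z\in W$ and $0<\theta\le T$,
\begin{gather}
2\ip{z_t}{z^\theta}=\norm{z(\theta)}_0^2-\norm{z(0)}_0^2,\label{energyid}\\
\norm{z^\theta}_Y\le C\big(\norm{z^\theta}_{2,1}+\norm{(z_t)^\theta}_{Y'}+\norm{z(0)}_0+\norm{z(\theta)}_0\big),\label{interp}
\end{gather}
where $C$ does not depend on $\theta$.
\end{lem}

\begin{proof}
Splitting the sum at $m=|\tau|^{1/2}$ gives $\sum_m\omega_m(\tau)^{-1}\le C(1+|\tau|)^{-1/2}$. The $e_m$ are uniformly bounded, so the trace estimate follows from the Cauchy--Schwarz inequality.

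The projections onto $e_1,\dots,e_n$ converge strongly to the identity in $Y$ and in $Y'$, and hence in $W$. Each coefficient of an element of $W$ belongs to $B_2^{5/8}(0,T)$. Therefore finite sums with $z_m\in C^\infty[0,T]$ are dense in $W$. For such sums~\eqref{energyid} is clear, and it gives
\[
\norm{z(\theta)}_0^2\le\norm{z(\theta')}_0^2+C\norm{z_t}_{Y'}\norm{z}_Y.
\]
Averaging over $\theta'$ proves the embedding, and then~\eqref{energyid} extends to $W$.

It suffices to prove~\eqref{interp} for the same sums. Where $|\tau|\le m^2$ we have $\omega_m\le2m^2$, so this region contributes at most $C\norm{z^\theta}_{2,1}^2$ to $\norm{z^\theta}_Y^2$. Where $|\tau|>m^2$ we have $\omega_m\le2m^{1/2}|\tau|^{3/4}\le2|\tau|$. With $G=(z_t)^\theta$,
\[
i\tau\,\widehat{z^\theta_m}=\hat G_m+z_m(0)-e^{-i\tau\theta}z_m(\theta).
\]
In the second region, therefore,
\[
\omega_m|\widehat{z^\theta_m}|^2\le C\omega_m^{-1}|\hat G_m|^2+Cm^{1/2}|\tau|^{-5/4}\big(|z_m(0)|^2+|z_m(\theta)|^2\big).
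\]
After integration and summation, the first term is at most $C\norm{G}_{Y'}^2$. The integral of $m^{1/2}|\tau|^{-5/4}$ over $|\tau|>m^2$ equals $8$. This proves~\eqref{interp}.
\end{proof}

The next lemma is what allows rough curves.

\begin{lem}\label{lem:transport}
For $z,\eta\in Y$,
\begin{equation}\label{bilinear}
\norm{\cB(z,\eta)}_{H_{4/3}^{1/4}(\R)}\le C\norm{z}_Y\norm{\eta}_Y.
\end{equation}
Consequently, for $r\in\cS$ and every $\eps>0$,
\begin{gather}
\norm{\cD(r)z}_{Y'}\le C\norm{r}_\cS\norm{z}_Y,\label{drift1}\\
\norm{\cD(r)z}_{Y'}\le\eps\norm{z}_Y+C(\eps,r)\norm{z}_{2,0}.\label{drift2}
\end{gather}
\end{lem}

\begin{proof}
For smooth functions $\varphi,\xi$ of $y$, integration by parts gives
\[
\cB(\varphi,\xi)=\varphi(1)\xi(1)+\cB^*(\varphi,\xi),\qquad\cB^*(\varphi,\xi)=-\cB(\xi,\varphi)-\int_0^1\varphi\xi\,dy.
\]
By (F3),
\begin{equation}\label{BB}
|\cB(\varphi,\xi)|\le C\norm{\varphi}_{3/4}\norm{\xi}_{1/4},\qquad|\cB^*(\varphi,\xi)|\le C\norm{\varphi}_{1/4}\norm{\xi}_{3/4}.
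\end{equation}

Since $\cB:Y\times Y\to L_1$ is continuous, we may assume that $z$ and $\eta$ are finite sums with coefficients in $C_c^\infty(0,T)$. Let $\Delta_j$, $j\ge0$, be a Littlewood--Paley decomposition in $t$, with spectra in $2^{j-1}\le|\tau|\le2^{j+1}$ for $j\ge1$ and in $|\tau|\le2$ for $j=0$. Put $\alpha_j=\norm{\Delta_jz}_Y$ and $\alpha_j'=\norm{\Delta_j\eta}_Y$. The $\ell_2$ norms of these sequences are at most $C\norm{z}_Y$ and $C\norm{\eta}_Y$. We have
\[
m^{3/2}|\tau|^{1/4}=(m^2)^{2/3}(m^{1/2}|\tau|^{3/4})^{1/3}\le\omega_m(\tau).
\]
Together with~\eqref{Ynorm} and Bernstein's inequality, this gives
\begin{equation}\label{blocks}
\norm{\Delta_jz}_{2,1/4}\le C2^{-3j/8}\alpha_j,\qquad
\norm{\Delta_jz}_{4,3/4}\le C2^{j/4}\norm{\Delta_jz}_{2,3/4}\le C2^{j/8}\alpha_j,
\end{equation}
and likewise for $\eta$. With $Z=z(1,\cdot)$ and $\Xi=\eta(1,\cdot)$, write
\[
\cB(z,\eta)=\sum_{i\le j+2}\cB(\Delta_iz,\Delta_j\eta)+\sum_{j\le i-3}\cB^*(\Delta_iz,\Delta_j\eta)+\sum_{i\ge3}\Delta_iZ\sum_{j\le i-3}\Delta_j\Xi .
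\]

A term of the first sum has spectrum in $|\tau|\le C2^j$. By \eqref{BB}, \eqref{blocks} and H\"older's inequality, its $H_{4/3}^{1/4}$ norm is at most
\[
C2^{j/4}\norm{\Delta_iz}_{4,3/4}\norm{\Delta_j\eta}_{2,1/4}\le C2^{(i-j)/8}\alpha_i\alpha_j'.
\]
By Young's inequality for sequences, the sum of these bounds over $i\le j+2$ is at most $C\norm{z}_Y\norm{\eta}_Y$. The second sum is estimated in the same way, with the roles of $z$ and $\eta$ exchanged.

The $i$th term of the third sum has spectrum in $2^{i-2}\le|\tau|\le2^{i+2}$, and its inner sum is bounded pointwise by a constant times the Hardy--Littlewood maximal function $\mathcal M\Xi$. By the Littlewood--Paley inequality, the $H_{4/3}^{1/4}$ norm of the third sum is at most
\[
C\Big\Vert\Big(\sum_i2^{i/2}|\Delta_iZ|^2\Big)^{1/2}\mathcal M\Xi\Big\Vert_{L_{4/3}}\le C\norm{Z}_{B_2^{1/4}}\norm{\Xi}_{L_4}.
\]
Lemma~\ref{lem:trace} and (F2) now give~\eqref{bilinear}, and (F1) gives~\eqref{drift1}.

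For~\eqref{drift2}, write $r=r_1+r_2$ with $r_1$ smooth and $\norm{r_2}_\cS$ small. Apply~\eqref{drift1} to $r_2$. By~\eqref{BB},
\[
\norm{\cD(r_1)z}_{Y'}\le C\norm{r_1'}_{L_\infty}\norm{z}_{2,3/4}\le C\norm{r_1'}_{L_\infty}\norm{z}_{2,1}^{3/4}\norm{z}_{2,0}^{1/4},
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{Existence, Uniqueness and Energy Estimates}

\begin{lem}\label{lem:iso}
Let $s\in\cS$ with $0<s<\ell$, and let $a,b,c$ be bounded and measurable with $a\ge a_0>0$. Then $z\mapsto(Lz,z(0))$ is an isomorphism from $W$ onto $Y'\times L_2(0,1)$.
\end{lem}

\begin{proof}
The map is bounded by Lemmas~\ref{lem:trace} and~\ref{lem:transport}. Given $z\in W$, set
\[
G=Lz,\quad r=\log s,\quad M_0=\norm{G}_{Y'}+\norm{z(0)}_0,\quad N(\theta)=\norm{z(\theta)}_0+\norm{z^\theta}_{2,1}.
\]
The operators $\cA$ and $\cD(r)$ commute with truncation; for $\cD(r)$ this holds because $\cB(z,\eta^\theta)=\cB(z^\theta,\eta)$. Hence
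\begin{equation}\label{trunc}
(z_t)^\theta=G^\theta-\cA z^\theta+\cD(r)z^\theta.
\end{equation}
Insert this in~\eqref{interp} and use~\eqref{drift2} with a fixed small $\eps$. We obtain
\begin{equation}\label{step1}
\norm{z^\theta}_Y\le C_1\big(M_0+N(\theta)\big),
\end{equation}
where $C_1$ depends on $r$ but not on $\theta$.

Next pair~\eqref{trunc} with $z^\theta$. By \eqref{energyid}, ellipticity and~\eqref{drift2}, for every $\eps>0$,
\[
N(\theta)^2\le C\big(M_0^2+\norm{z^\theta}_{2,0}^2\big)+C\big(M_0+\eps\norm{z^\theta}_Y+C(\eps,r)\norm{z^\theta}_{2,0}\big)\norm{z^\theta}_Y .
\]
Use~\eqref{step1}, choose $\eps$ small in terms of $C$ and $C_1$, and apply Young's inequality. The result is
\[
N(\theta)^2\le C_2M_0^2+C_2\int_0^\theta\norm{z(t)}_0^2\,dt.
\]
Gronwall's lemma gives $N(\theta)\le CM_0$. Then \eqref{step1} and \eqref{trunc} give $\norm{z}_W\le CM_0$.

Let $L_0$ be the operator for $a=s=1$, $b=c=0$. The estimate holds uniformly for $(1-\vartheta)L_0+\vartheta L$, $0\le\vartheta\le1$, since these operators have the same form with $\vartheta r$ in place of $r$. For $L_0$, smooth data with finitely many modes $e_m$ are reached by solving ordinary differential equations. Such data are dense and the range is closed, so the map is onto for $L_0$. The method of continuity shows that it is onto for $L$.
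\end{proof}

\subsection{Consequences of the Energy Estimates}
In this subsection and in the proof of Theorem~\ref{thm:main}, the vector $v$ includes $(a,b,c)$, with the norms of~\eqref{coef}. We write $z(v)=\tilde u$ and $h=\delta s$. Since $h(0)=0$, (F1) gives
\begin{equation}\label{sqrt}
|h(t)|\le C\sqrt t\,\norm{h}_X.
\end{equation}

\begin{lem}\label{lem:cont}
The map $s\mapsto k$ is $C^1$ from $\{s\in X:0<s<\ell\}$ to $B_2^{-1/4}(0,T)$, with differential $\delta k$. The operator $L(v):W\to Y'$ and the functional $F(v)\in Y'$ depend continuously on $v$ in norm. Hence the state exists, is unique, and $v\mapsto z(v)\in W$ is continuous.
\end{lem}

\begin{proof}
For $d=\chi$ or $d=\gamma$,
\begin{equation}\label{nem}
d(s+h,t)-d(s,t)=h\int_0^1d_x(s+\vartheta h,t)\,d\vartheta.
\end{equation}
If $d\in L_q(C^1)$ with $q<\infty$, then~\eqref{nem} and dominated convergence show that $s\mapsto d^\circ$ is $C^1$ from $C[0,T]$ to $L_q$. Since $L_{4/3}\subset B_2^{-1/4}$, this handles $\chi^\circ$. By H\"older's inequality it also handles $\gamma^\circ s'$ under~\eqref{G2}.

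Under~\eqref{G1}, the functions $\gamma^\circ$ and $\gamma_x^\circ$ are locally bounded in $C^{\kappa/2}[0,T]$, because $\cS\subset C^{1/2}$. They depend continuously on $s$ in the supremum norm, and therefore in $C^\theta$ for $1/4<\theta<\kappa/2$. By~\eqref{nem}, the map $s\mapsto\gamma^\circ$ is $C^1$ into $C^\theta$. Now (F1) and (F3) show that $s\mapsto\gamma^\circ s'$ is $C^1$ into $B_2^{-1/4}$.

The functions $\tilde a$ and $\tilde b$ depend continuously on $v$ in $L_\infty(Q)$. By dominated convergence, $\tilde c$ and $\tilde f$ depend continuously on $v$ in $L_2(0,T;C[0,1])$. This suffices for the term $\tilde cz$, since $W\subset C([0,T];L_2)$. The remaining terms are covered by \eqref{drift1}, Lemma~\ref{lem:trace}, (F1) and (F3). The last assertion follows from Lemma~\ref{lem:iso} and the continuity of inversion.
\end{proof}

Since $b$ need not be differentiable, we require a weighted bound for the second derivative. Set
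\[
\cN(z)=\norm{\sqrt t\,y(1-y)z_{yy}}_{L_2(Q)}.
\]

\begin{lem}\label{lem:weight}
The function $v\mapsto\cN(z(v))$ is locally bounded.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cont} and lower semicontinuity, it is enough to prove a locally uniform bound for smooth $s$. Then $u_t=(au_x)_x+G$ in $\Omega$, where $G=bu_x+cu-f$. The norms of $u_x$ and $G$ in $L_2(\Omega)$ are locally bounded.

Let $\Pi_\varrho=(x_0-\varrho,x_0+\varrho)\times(t_0-\varrho^2,t_0)$, and suppose that $\Pi_{2\varrho}\subset\Omega$. The difference quotient $U$ of $u$ in $x$ with step $\eps$ satisfies $U_t=(a(x+\eps,t)U_x+G_\eps)_x$, where
\[
G_\eps=\frac{a(x+\eps,t)-a(x,t)}{\eps}\,u_x+\frac1\eps\int_x^{x+\eps}G(x',t)\,dx'.
\]
Apply the Caccioppoli inequality to $U$ and let $\eps\to0$. Since $a_x$ is bounded,
\begin{equation}\label{cacc}
\varrho^2\int_{\Pi_\varrho}u_{xx}^2\le C\int_{\Pi_{2\varrho}}(u_x^2+G^2).
\end{equation}

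Let $\dd=\min(x,s(t)-x,\sqrt t)$ and $M=1+\norm{s}_{C^{1/2}}$. The function $\dd$ is $M$-Lipschitz for the distance $|x-x'|+|t-t'|^{1/2}$. For each dyadic number $\delta$, tile $\R\times(-\infty,T)$ by cylinders $\Pi_\varrho$ with $\varrho=\delta/(20M)$, and keep those that meet $\{\delta<\dd\le2\delta\}$. Their doubles have bounded overlap and lie in $\{\delta/2<\dd<3\delta\}\subset\Omega$. Summing~\eqref{cacc} over these cylinders and over $\delta$ gives
\[
\int_\Omega\dd^2u_{xx}^2\le C\int_\Omega(u_x^2+G^2).
\]
Finally, $\sqrt t\,y(1-y)\le C\dd$, and all constants are locally uniform in $v$.
\end{proof}

To differentiate dilations of nonsmooth functions we use the form
\[
\Lambda(\varphi,\xi)=\int_0^1\big(\varphi(1)-\varphi(y)\big)\,(y\xi)_y\,dy.
\]
It is bounded on $C[0,1]\times W_1^1(0,1)$, and it equals $\int_0^1y\varphi'\xi\,dy$ if $\varphi$ is absolutely continuous. Let $\cR(v,z)=F(v)-L(v)z$ be the residual.

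\begin{lem}\label{lem:res}
Let $z\in W$ with $\cN(z)<\infty$. Then $v\mapsto\cR(v,z)\in Y'$ is $C^1$. With $\rho=h/s$,
\begin{equation}\label{dR}
\ip{\partial_s\cR(v,z)h}{\eta}=E(\eta)+\ip{\delta k}{\eta(1,\cdot)/s},
\end{equation}
where
\begin{align*}
E(\eta)&=\ip{\cD(\rho)z}{\eta}+\ip{g}{\rho\eta(0,\cdot)/s}-\ip{k}{\rho\eta(1,\cdot)/s}+\int_0^T\rho\,K[\eta]\,dt,\\
K[\eta]&=\int_0^1\Big(\frac{2\tilde a-y\tilde a_y}{s^2}z_y\eta_y-\frac{\tilde b}{s}z_y\eta\Big)dy+\frac1s\Lambda(\tilde b,z_y\eta)+\Lambda(\tilde c,z\eta)-\Lambda(\tilde f,\eta).
\end{align*}
For two such functions $z_1,z_2$ and every $\eps>0$, locally uniformly in $v$,
\begin{equation}\label{dRcont}
\norm{d_v\cR(v,z_1)-d_v\cR(v,z_2)}\le C_\eps\norm{z_1-z_2}_Y+\eps\,\cN(z_1-z_2).
\end{equation}
\end{lem}

\begin{proof}
The transport term and the two boundary terms are $C^1$ by \eqref{drift1}, Lemma~\ref{lem:cont}, (F1) and (F3). They give the terms of~\eqref{dR} that do not involve $K$. The term $z_t$ does not depend on $v$. What remains of $\ip{\cR}{\eta}$ is $\int_0^T\Gamma(s(t),t)[\eta(t)]\,dt$, where for $\xi\in W_2^1(0,1)$
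\[
\Gamma(\varsigma,t)[\xi]=\int_0^1\Big(-\frac{a(\varsigma y,t)}{\varsigma^2}z_y\xi'+\frac{b(\varsigma y,t)}{\varsigma}z_y\xi+c(\varsigma y,t)z\xi-f(\varsigma y,t)\xi\Big)dy .
\]
Let $\varsigma$ range over a compact subinterval of $(0,\ell)$. We first show that $\varsigma\mapsto\Gamma(\varsigma,t)\in(W_2^1)'$ is $C^1$ for almost every fixed $t$.

The map $\varsigma\mapsto ya_x(\varsigma y,t)z_y\in L_2(0,1)$ is continuous, because $a_x$ is bounded and dilations are continuous in measure. It is therefore the derivative of $\varsigma\mapsto a(\varsigma y,t)z_y$. For the other three terms we use the identity
\begin{equation}\label{dil}
\int_0^1\big(d(\varsigma_2y)-d(\varsigma_1y)\big)\xi_1\,dy=\int_{\varsigma_1}^{\varsigma_2}\Lambda\big(d(\varsigma\,\cdot),\xi_1\big)\frac{d\varsigma}{\varsigma}.
\end{equation}
For $\xi_1\in W_1^1$ it is clear when $d\in C^1$, and it extends to continuous $d$ by uniform approximation. This covers $c$ and $f$.

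For $b$ we need $\xi_1=z_y\xi$. Fix $1/2<\kappa'<\kappa$. We have $(yz_y\xi)_y=yz_{yy}\xi+z_y(y\xi)_y$ and $(1-y)^{\kappa'-1}\in L_2(0,1)$. Hence
\begin{equation}\label{Lb}
|\Lambda(\varphi,z_y\xi)|\le C\norm{\varphi}_{C^{\kappa'}}\big(\norm{z_y}_0+\norm{y(1-y)z_{yy}}_0\big)\norm{\xi}_1.
\end{equation}
The function $y(1-y)z_y$ belongs to $W_2^1(0,1)$, and it vanishes at both ends because $z_y\in L_2$. So $\Lambda(\varphi,z_y\xi)=\int_0^1y\varphi'z_y\xi\,dy$ for $\varphi\in C^1$. By approximation in $C^{\kappa'}$, identity~\eqref{dil} holds for $d\in C^\kappa$ and $\xi_1=z_y\xi$. Its integrand is continuous in $\varsigma$, uniformly for $\norm{\xi}_1\le1$, since $\varsigma\mapsto d(\varsigma\,\cdot)$ is continuous into $C^{\kappa'}$.

Thus $\Gamma(\cdot,t)$ is $C^1$, and $\varsigma\,\partial_\varsigma\Gamma=K$ at $\varsigma=s(t)$. By mollification, any $\varphi\in C^\kappa$ is a sum $\varphi_1+\varphi_2$ with $\norm{\varphi_1}_{C^1}\le C_\eps\norm{\varphi}_{C^\kappa}$ and $\norm{\varphi_2}_{C^{\kappa'}}\le\eps\norm{\varphi}_{C^\kappa}$. Using~\eqref{Lb} only for $\varphi_2$, we find for every $\eps>0$
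\begin{equation}\label{dom}
\norm{\partial_\varsigma\Gamma(\varsigma,t)}\le C\norm{f(\cdot,t)}_C+\norm{(a,b,c)}\big(C_\eps\norm{z(t)}_1+\eps\norm{y(1-y)z_{yy}(t)}_0\big).
\end{equation}
The right side, multiplied by $\sqrt t$, belongs to $L_2(0,T)$.

By~\eqref{sqrt}, the norm of $\Gamma(s+h,\cdot)-\Gamma(s,\cdot)-h\,\partial_\varsigma\Gamma(s,\cdot)$ in $L_2(0,T;(W_2^1)')$ is at most $C\norm{h}_X$ times
\[
\Big(\int_0^Tt\sup_{|\varsigma-s(t)|\le\norm{h}_C}\norm{\partial_\varsigma\Gamma(\varsigma,t)-\partial_\varsigma\Gamma(s(t),t)}^2\,dt\Big)^{1/2}.
\]
This quantity tends to zero with $h$, by~\eqref{dom} and dominated convergence. It also bounds the difference of the derivatives at $s+h$ and at $s$. So $\cR$ is $C^1$ in $s$, and~\eqref{dR} holds.

The term containing $\Gamma$ is linear in $(a,b,c,f)$. By~\eqref{dom}, its derivative in $s$ is bounded by $C\norm{(a,b,c,f)}$, locally uniformly in $s$. Hence that derivative is jointly continuous in $v$, and the derivative in $(a,b,c,f)$ is locally Lipschitz in $s$ in the operator norm. All partial derivatives are therefore continuous, and $\cR(\cdot,z)$ is $C^1$. Finally, $\cR$ is affine in $z$. Estimate~\eqref{dRcont} follows from \eqref{drift1}, \eqref{sqrt}, the definition of $\cA$, and~\eqref{dom} applied to $z_1-z_2$ with $f=0$.
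\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The state exists and is unique by Lemma~\ref{lem:cont}. Let $W_0=\{\zeta\in W:\zeta(0)=0\}$. By Lemma~\ref{lem:iso}, $L(v):W_0\to Y'$ has a bounded inverse $L(v)^{-1}$, and by Lemma~\ref{lem:cont} this inverse depends continuously on $v$. The right side of~\eqref{adj} is a bounded functional on $W_0$, and $Y$ is reflexive. So the adjoint state exists and is unique.

The initial value of $z(v)$ does not depend on $v$, and $\cR(v,z(v))=0$. Therefore
\[
z(v+\delta v)-z(v)=L(v+\delta v)^{-1}\big[\cR(v+\delta v,z(v))-\cR(v,z(v))\big].
\]
By Lemmas~\ref{lem:weight} and~\ref{lem:res}, the state is Fr\'echet differentiable, and
\begin{equation}\label{dz}
dz(v)=L(v)^{-1}\,d_v\cR(v,z)\big|_{z=z(v)}.
\end{equation}
If $v_n\to v$, then $z(v_n)\to z(v)$ in $W$ and $\cN(z(v_n))$ stays bounded. By~\eqref{dRcont},
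\[
d_v\cR(v_n,z(v_n))-d_v\cR(v_n,z(v))\to0.
\]
Since $\cR(\cdot,z(v))$ is $C^1$, it follows that $dz(v_n)\to dz(v)$ in norm.

We have $\J(v)=j(z(v),s(T))$, where
\[
j(z,\varsigma)=\beta_0\varsigma\int_0^1|z(y,T)-w(\varsigma y)|^2dy+\beta_1\int_0^T|z(1,t)-\mu|^2dt+\beta_2|\varsigma-s_*|^2 .
\]
Because $w\in W_2^1$, the map $\varsigma\mapsto w(\varsigma\,\cdot)\in L_2(0,1)$ is $C^1$. So $j$ is $C^1$ on $W\times(0,\ell)$, and $\J$ is $C^1$. Direct differentiation gives $\partial_\varsigma j=\Theta_T$, and $\partial_zj\,\zeta$ is the right side of~\eqref{adj}. By \eqref{adj} and \eqref{dz},
\begin{equation}\label{abstract}
d\J(v)\delta v=\ip{d_v\cR(v,z)\delta v}{\Psi}+\Theta_T\,\delta s(T).
\end{equation}
Now substitute $x=sy$, $z_y=s\,\widetilde{u_x}$ and $\Psi=s\tilde\psi$. This gives $\cB(z,\Psi)=P$ and $K[\Psi]=\Theta$, so~\eqref{dR} yields the remaining terms of~\eqref{grad} that contain $\delta s$. The residual is affine in $(a,b,c,f,g)$, and the same substitution gives the terms containing their variations. The stated regularity of $P$ and $\Theta$ follows from \eqref{bilinear} and~\eqref{dom}.
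\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If~\eqref{range} holds, then $H$ embeds in $L_2(C)\times B_2^{-1/4}\times\cS$ by (F2), and Theorem~\ref{thm:main} applies.

From now on the data are~\eqref{model}. The state of $v_0$ is zero, and $\J(v_0)=\beta_0$. For $v=(0,0,s)$ with $s$ smooth, the state solves
\[
u_t=u_{xx},\qquad u_x(0,t)=0,\qquad u_x(s(t),t)=s'(t),\qquad u(x,0)=0.
\]
The total heat $M(t)=\int_0^{s(t)}u\,dx$ satisfies
\begin{equation}\label{mass}
M'=s'(1+u^\circ),\qquad M(0)=0,\qquad\J(v)\ge\beta_0\big(s(T)+2M(T)\big).
\end{equation}

\smallskip
\emph{(a)} Choose $\theta$ with $\sigma-1/p<\theta<1/2$. Let $\vartheta$ be a smooth nondecreasing function equal to $0$ for $t\le1/2$ and to $1$ for $t\ge1$. For $\varrho=2^{-n}$ and $0<\eps<T^{-\theta}$ put
\[
s(t)=1+\eps t^\theta\vartheta(t/\varrho).
\]
The function $\varphi(t)=t^\theta(\vartheta(t)-\vartheta(t/2))$ is smooth with compact support, and
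\[
t^\theta\vartheta(2^nt)=t^\theta\vartheta(t)+\sum_{j=1}^n2^{-j\theta}\varphi(2^jt),\qquad\norm{\varphi(2^j\cdot)}_{B_p^\sigma}\le C2^{j(\sigma-1/p)}.
\]
So $\norm{s-1}_{B_p^\sigma}\le C\eps$ uniformly in $n$. By~\eqref{mass}, it suffices to show that $M(T)\to\infty$ as $n\to\infty$, for each fixed $\eps$.

The state is smooth up to the boundary, since $s$ is smooth and constant near $t=0$. As $s'\ge0$, the comparison principle gives $u\ge0$, and so $M$ is nondecreasing. We construct a subsolution. Let
\begin{gather*}
x_0=1+2\eps\varrho^\theta,\qquad\varrho_1=4^{1/\theta}\varrho,\qquad A=\eps\theta\varrho_1^{\theta-1/2},\\
\Phi(x,t)=\frac1{\sqrt{4\pi t}}\int_{-\infty}^{x-x_0}e^{-\xi^2/(4t)}\,d\xi .
\end{gather*}
For $\varrho\le t\le\varrho_1$,
\[
A\Phi_x\le At^{-1/2}\le\eps\theta t^{\theta-1}=s'(t).
\]
For all other $t$ we have $|s(t)-x_0|\ge\eps t^\theta/2$, and hence
\[
\Phi_x(s(t),t)\le t^{-1/2}\exp\big(-\eps^2t^{2\theta-1}/16\big).
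\]
Since $\theta<1/2$, there is $t_1\in(0,\min(1,T)]$, independent of $n$, such that the last expression is at most $1/12$ on $(0,t_1]$. The function
\[
\underline u=A\Big(\Phi-\frac1{12}\Big(\frac{x^2}2+t\Big)\Big)
\]
solves the heat equation and is smooth in $\overline\Omega$, because $x_0>1$. For $t\le t_1$ it satisfies
\[
\underline u(x,0)\le0,\qquad\underline u_x(0,t)\ge0,\qquad\underline u_x(s(t),t)\le s'(t).
\]
By the comparison principle, $u\ge\underline u$ for $t\le t_1$. Once $\varrho_1<t_1$, the interval $[x_0,s(t_1)]$ has length at least $\eps t_1^\theta/2$. On it $\Phi(\cdot,t_1)\ge1/2$ and $x^2/2+t_1\le3$, so $u(\cdot,t_1)\ge A/4$. Therefore
\[
M(T)\ge M(t_1)\ge A\eps t_1^\theta/8\to\infty .
\]

\smallskip
\emph{(b)} Let $N_j=2^{j+1}\pi/T$ and
\[
h_n(t)=n^{-1/2}\sum_{j=1}^nN_j^{-3/4}(1-\cos N_jt).
\]
Then $h_n(0)=h_n'(0)=h_n(T)=0$, and $h_n\to0$ uniformly. Each dyadic block contains a bounded number of the frequencies $N_j$. The periodic Littlewood--Paley descriptions of the two norms therefore give
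\begin{equation}\label{lac}
\norm{h_n}_\cS\le C,\qquad\norm{h_n}_{B_p^{3/4}}\le Cn^{1/p-1/2}\to0 .
\end{equation}
Let $v_n=(0,0,s_n)$ with $s_n=1+\eps h_n$. For each fixed $\eps$, we have $v_n\to v_0$ in $H$.

Let $\zeta_n$ solve the heat equation in $Q$ with zero initial value, $\partial_y\zeta_n(0,t)=0$ and $\partial_y\zeta_n(1,t)=h_n'(t)$. By (F1) and~\eqref{lac}, $\log s_n=\eps h_n+O(\eps^2)$ in $\cS$. Here and below the error terms are uniform in $n$. By~\eqref{drift1}, $\norm{L(v_n)-L_0}=O(\eps)$. Also $\ip{F(v_n)}{\eta}=\ip{(\log s_n)'}{\eta(1,\cdot)}$. A Neumann series now gives
\[
z(v_n)=\eps\zeta_n+O(\eps^2)\quad\text{in }W.
\]
The functions $h_n'$ are bounded in $B_2^{-1/4}$. By \eqref{mass}, Lemma~\ref{lem:trace} and the energy identity for $\zeta_n$,
\begin{equation}\label{second}
M(T)=\eps^2\int_0^Th_n'\,\zeta_n(1,t)\,dt+O(\eps^3)\ge\eps^2\int_Q|\partial_y\zeta_n|^2+O(\eps^3).
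\end{equation}

To evaluate the last integral, let $\varkappa_j=\sqrt{iN_j}$ and consider the periodic solution with the same boundary fluxes,
\[
\zeta_n^{\rm per}=n^{-1/2}\sum_{j=1}^nN_j^{1/4}\operatorname{Im}\Big(e^{iN_jt}\,\frac{\cosh\varkappa_jy}{\varkappa_j\sinh\varkappa_j}\Big).
\]
Its initial value is bounded by $Cn^{-1/2}\sum_jN_j^{-1/4}$, which tends to zero. By the energy identity, $\partial_y(\zeta_n-\zeta_n^{\rm per})\to0$ in $L_2(Q)$. By orthogonality in $t$, and since $\operatorname{Re}\varkappa_j=\sqrt{N_j/2}$,
\[
\int_Q|\partial_y\zeta_n^{\rm per}|^2=\frac T{2n}\sum_{j=1}^nN_j^{1/2}\int_0^1\Big|\frac{\sinh\varkappa_jy}{\sinh\varkappa_j}\Big|^2dy\ \longrightarrow\ \frac T{2\sqrt2}.
\]
Fix $\eps$ so small that the error in~\eqref{second} is at most $T\eps^2/10$. Then $M(T)\ge T\eps^2/4$ for large $n$, and~\eqref{mass} gives
\[
\liminf_{n\to\infty}\J(v_n)\ge\beta_0\big(1+T\eps^2/2\big)>\J(v_0).
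\]

\smallskip
\emph{(c)} Choose $1<q<4/3$ with $L_q\subset B_2^\nu$. Take a nonzero $g_0\ge0$ in $C_c^\infty(0,1)$, and let
\[
f=0,\qquad s=1,\qquad g(t)=\eps\varrho^{-1/q}g_0\big((T-t)/\varrho\big),\qquad 0<\varrho<\min(1,T).
\]
Then $\norm{g}_{B_2^\nu}\le C\eps$. For integers $0\le m\le\varrho^{-1/2}$,
\[
\Big|\int_0^1u(x,T)\cos\pi mx\,dx\Big|=\int_0^Tg(t)e^{-\pi^2m^2(T-t)}\,dt\ge C^{-1}\eps\varrho^{1-1/q}.
\]
By Bessel's inequality, $\norm{u(\cdot,T)}_0\ge C^{-1}\eps\varrho^{3/4-1/q}$. So $\J\to\infty$ as $\varrho\to0$.

\smallskip
\emph{(d)} By (F2) there are smooth functions $f_n(x)$ with $f_n(1)=1$ and $\norm{f_n}_{B_2^{1/2}}\to0$. Then $v_n=(f_n,0,1)\to v_0$ in $H$. We have $L(v_n)=L_0$ and $F(v_n)\to0$ in $Y'$. So the states tend to zero in $W$, and the adjoint states $\Psi_n$ tend in $Y$ to the adjoint state of $v_0$, which is the constant $2\beta_0$. Take $\delta v=(0,0,t^2)$. Every term of~\eqref{grad} at $v_n$ converges to its value at $v_0$, except for the one containing $f_n^\circ=1$. That term equals $-\int_0^Tt^2\Psi_n(1,t)\,dt$. Hence
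\[
d\J(v_n)\delta v\to d\J(v_0)\delta v-\tfrac23\beta_0T^3.\qedhere
\]
\end{proof}

The curves in (a) also satisfy $\norm{s-1}_{W_p^1}\le C\eps$ when $1-1/p<\theta<1/2$. So the restriction $p\ge2$ in~\eqref{G2} is necessary too.

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Let $G=s^{-2}(\tilde az_y)_y$, $r=\log s$ and $h=\delta s$. Under the present hypotheses the boundary conditions hold in the sense of traces, and
\begin{equation}\label{strong}
z_t=G+s^{-1}\tilde bz_y+r'yz_y+\tilde cz-\tilde f\quad\text{in }L_2(0,T;C[0,1]).
\end{equation}
Put $\zeta=\rho yz_y$. Then $\zeta\in L_2(0,T;W_2^1)\cap C([0,T];L_2)$ and $\zeta(0)=0$. Since $\int_0^1\zeta\xi\,dy=\rho\Lambda(z,\xi)$,
\[
\ip{\zeta_t}{\eta}=\ip{\cD(\rho)z}{\eta}+\int_0^T\rho\,\Lambda(z_t,\eta)\,dt.
\]
Thus $\zeta_t\in L_2(0,T;(W_2^1)')$. Applying~\eqref{interp} to the projections of $\zeta$ onto $e_1,\dots,e_n$, we see that $\zeta\in W_0$.

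We compute $\Lambda(z_t,\eta)$ from~\eqref{strong}. Start from $\Lambda(G,\eta)=G(1)\eta(1)-\int_0^1G\eta\,dy-\int_0^1yG\eta_y\,dy$, and integrate the middle term by parts. This gives
\[
\Lambda(G,\eta)=\Big(G(1)-\frac ks\Big)\eta(1)+\frac gs\,\eta(0)+\frac1{s^2}\int_0^1\big[(2\tilde a-y\tilde a_y)z_y-\tilde a(yz_y)_y\big]\eta_y\,dy.
\]
The next three terms of~\eqref{strong} are handled by the identities
\begin{align*}
\Lambda(\tilde bz_y,\eta)&=\Lambda(\tilde b,z_y\eta)+\int_0^1\tilde b\big[(yz_y)_y-z_y\big]\eta\,dy,\\
\Lambda(yz_y,\eta)&=\int_0^1y(yz_y)_y\eta\,dy,\qquad
\Lambda(\tilde cz,\eta)=\Lambda(\tilde c,z\eta)+\int_0^1\tilde c\,yz_y\eta\,dy.
\end{align*}
When we add $\ip{\cA\zeta-\cD(r)\zeta}{\eta}$, the three integrals containing $(yz_y)_y$ and the integral containing $\tilde c\,yz_y$ cancel. What is left is
\[
\ip{L(v)\zeta}{\eta}=E(\eta)+\int_0^T\rho\,G(1,t)\,\eta(1,t)\,dt.
\]
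Take $\eta=\Psi$ and use~\eqref{adj}:
\[
E(\Psi)=\frac{2\beta_0h(T)}{s(T)}\int_0^{s(T)}\big[(u-w)xu_x\big]_{t=T}\,dx+\int_0^T\big[2\beta_1(u-\mu)u_x-\psi(au_x)_x\big]_{x=s(t)}h\,dt.
\]
The first term and the $\beta_0$ part of $\Theta_Th(T)$ add up to
\[
\frac{\beta_0h(T)}{s(T)}\int_0^{s(T)}\big(x\,|u(x,T)-w(x)|^2\big)_x\,dx=\beta_0|u(s(T),T)-w(s(T))|^2h(T).
\]
Inserting this in \eqref{abstract} and \eqref{dR} gives~\eqref{gradold}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
The space $H$ is reflexive, and $V_R$ is closed, bounded and convex. So there is a minimizing sequence $(f_n,g_n,s_n)$ that converges weakly to some $(f,g,s)\in V_R$. By (F2), $s_n\to s$ in $\cS$. The operator $L$ does not depend on $(f,g)$ and is continuous in $s$. By \eqref{dR} and \eqref{dom} with $z=0$, the derivative $\partial_sF$ is bounded near $s$, uniformly for bounded $(f,g)$. Hence
\[
\J(f_n,g_n,s_n)-\J(f_n,g_n,s)\to0.
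\]
The function $\J(\cdot,\cdot,s)$ is convex and continuous, and therefore weakly lower semicontinuous. So $(f,g,s)$ is a minimizer. The variational inequality follows by differentiating $\J$ along segments in $V_R$.
\end{proof}

\section{The Gradient for a Numerical Method}\label{sec:num}
The computations in~\cite{ABH} precondition the gradient by representing it in $W_2^1$. Theorem~\ref{thm:main} shows that $\J$ is continuously differentiable in that norm, and Theorem~\ref{thm:sharp} shows that no space $B_2^\sigma$ with $\sigma<1$ can replace it for the free boundary.

The gradient in $s$ is explicit. Assume~\eqref{G2} with $p=2$, and let $g\in L_{4/3}$. Since $P\in H_{4/3}^{1/4}\subset L_2$ and the traces of $\psi$ lie in $L_4$, the pairings in~\eqref{grad} that contain $\delta s$ are ordinary integrals. Put
\[
A_0=\frac{\Theta+g\psi(0,\cdot)-k\psi^\circ}{s}-\frac{s'P}{s^2}+(\chi_x^\circ-\gamma_x^\circ s')\psi^\circ,\qquad A_1=\frac Ps-\gamma^\circ\psi^\circ .
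\]
Then $\sqrt t\,A_0\in L_1$ and $A_1\in L_2$. By Fubini's theorem, the gradient $\nabla_s\J$ for the inner product $\int_0^Th_1'h_2'\,dt$ is determined by
\[
(\nabla_s\J)'(t)=A_1(t)+\Theta_T+\int_t^TA_0(\tau)\,d\tau,\qquad\nabla_s\J(0)=0.
\]
A descent step therefore requires one state, one adjoint state and quadratures. It updates $s$, $s'$ and $s(T)$ together, and it does not use the values of $u_{xx}$ on the free boundary.

\section{Conclusions}\label{sec:concl}
The cost functional of the inverse Stefan problem is continuously Fr\'echet differentiable at the level of finite energy solutions, for free boundaries in $H_4^{3/4}$ and fluxes in $B_2^{-1/4}$. Among the spaces $L_2(B_2^\lambda)\times B_2^\nu\times B_p^\sigma$, conditions~\eqref{range} are necessary and sufficient, with all endpoints decided. The regularity required of the free boundary is set by two effects: fronts that move faster than diffusion, and the net heating produced by rapid oscillations.

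\begin{thebibliography}{99}

\bibitem{A1} U.~G. Abdulla, On the optimal control of the free boundary problems for the second order parabolic equations. I. Well-posedness and convergence of the method of lines, Inverse Probl. Imaging \textbf{7} (2013), 307--340.

\bibitem{A2} U.~G. Abdulla, On the optimal control of the free boundary problems for the second order parabolic equations. II. Convergence of the method of finite differences, Inverse Probl. Imaging \textbf{10} (2016), 869--898.

\bibitem{ABH} U.~G. Abdulla, V. Bukshtynov, A. Hagverdiyev, Gradient method in Hilbert--Besov spaces for the optimal control of parabolic free boundary problems, J. Comput. Appl. Math. \textbf{346} (2019), 84--109.

\bibitem{ACEG} U.~G. Abdulla, E. Cosgrove, C. Earl, J. Goldfarb, On the state constrained optimal control of the Stefan type free boundary problems, arXiv:1711.11428.

\bibitem{ACG} U.~G. Abdulla, E. Cosgrove, J. Goldfarb, On the Frechet differentiability in optimal control of coefficients in parabolic free boundary problems, Evol. Equ. Control Theory \textbf{6} (2017), 319--344.

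\bibitem{AG} U.~G. Abdulla, J. Goldfarb, Frechet differentiability in Besov spaces in the optimal control of parabolic free boundary problems, J. Inverse Ill-Posed Probl. \textbf{26} (2018), no.~2. Numbering refers to arXiv:1604.00057.

\bibitem{AB} P. Auscher, K. Baadi, Fundamental solutions for parabolic equations and systems: universal existence, uniqueness, representation, arXiv:2412.18436.

\bibitem{AE} P. Auscher, M. Egert, A universal variational framework for parabolic equations and systems, arXiv:2211.17000.

\bibitem{bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 209--246.

\bibitem{BHT} R. Br\"ugger, H. Harbrecht, J. Tausch, On the numerical solution of a time-dependent shape optimization problem for the heat equation, arXiv:1906.06221.

\bibitem{BCS2} K. Burdzy, Z.-Q. Chen, J. Sylvester, The heat equation and reflected Brownian motion in time-dependent domains. II. Singularities of solutions, J. Funct. Anal. \textbf{204} (2003), 1--34.

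\bibitem{BCS1} K. Burdzy, Z.-Q. Chen, J. Sylvester, The heat equation in time dependent domains with insulated boundaries, J. Math. Anal. Appl. \textbf{294} (2004), 581--595.

\bibitem{goldman} N.~L. Gol'dman, Inverse Stefan Problems, Kluwer, Dordrecht, 1997.

\bibitem{HL} S. Hofmann, J.~L. Lewis, $L^2$ solvability and representation by caloric layer potentials in time-varying domains, Ann. of Math. \textbf{144} (1996), 349--420.

\bibitem{LS} A. Laurain, K. Sturm, Distributed shape derivative via averaged adjoint method and applications, ESAIM Math. Model. Numer. Anal. \textbf{50} (2016), 1241--1267.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol.~I, Springer, 1972.

\bibitem{MZ} M. Moubachir, J.-P. Zol\'esio, Moving Shape Analysis and Control, Chapman \& Hall/CRC, 2006.

\bibitem{RS} T. Runst, W. Sickel, Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations, de Gruyter, 1996.

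\bibitem{triebel} H. Triebel, Theory of Function Spaces, Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
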